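\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{The operator-valued $H^{\infty}$-calculus by a telescoping sum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 47A60, 47D06}

\begin{abstract}
We give a short proof of the theorem of Kalton and Weis that an
$H^{\infty}$-calculus extends to operator-valued functions with U-bounded
range. The approximate identity used to define the calculus is a finite
telescoping sum of cubes of dilates of one function, and this allows the
defining Cauchy integral to be estimated directly. The proof is
self-contained, works in every Banach space and gives an explicit constant.
We also deduce the Kalton--Weis theorem on sums of commuting sectorial
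operators.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

If $A$ is a sectorial operator on a Banach space, Cauchy's formula defines
$f(A)$ whenever $f$ is analytic on a large enough sector $\Sigma_\sigma$ and
decays at $0$ and $\infty$. Following McIntosh \cite{M} (see also
\cite{CDMY}), one says that $A$ has an $H^\infty(\Sigma_\sigma)$-calculus if
$\|f(A)\|$ is controlled by the supremum of $|f|$. For some purposes scalar
functions are not enough. If $B$ is a second sectorial operator commuting
with $A$, then the closedness of $A+B$, and with it the problem of maximal
regularity, comes down to substituting $A$ in the operator-valued function
$\zeta(\zeta+B)^{-1}$.

The main theorem of Kalton and Weis \cite[Theorem 4.4]{KW} says when such a
substitution is possible. If $A$ has an $H^\infty(\Sigma_\sigma)$-calculus,
$F$ is analytic on a larger sector, and the values of $F$ commute with $A$ and
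form a U-bounded set (for instance an R-bounded set), then $F(A)$ is bounded.

Their proof has three stages. First, Cauchy's formula is replaced by a
representation with the kernel $\zeta^{-s}A^sR(\zeta,A)$, which is justified by
regularizing and passing to a limit \cite[Proposition 4.2]{KW}. Next the
contour is cut into dyadic pieces, so that $F(A)$ becomes an average of
infinite series. Finally the kernel is factored, and the scalar calculus and
U-boundedness are applied. The textbook accounts known to us
\cite{KuW,PS,HNVW} keep this scheme. Results of the same kind can be reached
through the decomposition of Franks and McIntosh \cite{FM}, or by reduction
to Hilbert space \cite[Section 4.4]{KLW}, but these routes need more
machinery.

We show that the first two stages can be replaced by one algebraic identity.
The operator $F(A)$ is the limit of $(\varphi_NF)(A)$ for a standard
approximate identity $\varphi_N$, and
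\[
\varphi_N(z)=\frac1{1+2^{-N}z}-\frac1{1+2^Nz}=\sum_{-N<k\le N}u(2^{-k}z)^3,
\]
where $u(z)^3=(1+z)^{-1}-(1+2z)^{-1}$. One factor $u$ stays inside the Cauchy
integral and makes it converge. The other two supply the vectors and the
functionals in the definition of U-boundedness. Thus no new integral
representation has to be established, the operators $A^s$ are not needed, and
every sum of operators is finite.

Sections \ref{calculus} and \ref{bounded} contain the definitions and the
elementary rules of the calculus. The theorem is proved in Section
\ref{main}. In Section \ref{further} we note that the same identity gives the
result of \cite{KW} on the angle of the calculus, and we treat spaces with
property $(\alpha)$. In Section \ref{sums} we deduce the theorem on sums
without constructing a joint calculus. No result of \cite{KW} is assumed.

Several ingredients are borrowed. Lemma \ref{unc} is the third stage of the
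argument of Kalton and Weis. They also telescope resolvents and extract a
root, for another purpose, in the proof of \cite[Theorem 5.3(3)]{KW}.
Splitting the identity into products of three factors is familiar from the
scalar theory of quadratic estimates \cite{M,CDMY}, as are dyadic versions of
those estimates \cite{KuW,KKW}. The closest discrete statement we know is due
to Arrigoni and Le Merdy \cite[Proposition 3.4]{AL}. They derive a
decomposition $1=\sum_i\Delta_i\psi_i\widetilde\psi_i$ from \cite{FM} and
inner-outer factorization, and use it to reduce the angle of a scalar joint
calculus. Our contribution is the observation that $\varphi_N$ is already a
finite sum of this type, and the resulting proof of the operator-valued
theorem.

\section{Sectorial operators and operator-valued functions}\label{calculus}

The material in this section is standard. Let $X$ be a complex Banach space.
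For $0<\sigma<\pi$ put $\Sigma_\sigma=\{z\ne0:|\arg z|<\sigma\}$, and let
$\Gamma_\sigma$ be its boundary without the origin, oriented so that
$\Sigma_\sigma$ lies on the left. If $\theta\in[0,\pi]$ is the angle between
$\zeta$ and $z$, then
\begin{equation}\label{angle}
|\zeta-z|\ge(|\zeta|+|z|)\sin(\theta/2),
\end{equation}
since the squares of the two sides differ by
$(|\zeta|-|z|)^2\cos^2(\theta/2)$.

A closed injective operator $A$ with dense domain and dense range is
{\it sectorial} if, for some $0<\omega<\pi$, the resolvent
$R(\zeta,A)=(\zeta-A)^{-1}$ exists and $\zeta R(\zeta,A)$ is uniformly bounded
for $|\arg\zeta|\ge\omega$. The infimum of these $\omega$ is $\omega(A)$. Let
$\mathcal A$ be the algebra of bounded operators commuting with the resolvents
of $A$. For $\omega(A)<\rho<\pi$ we write $H^\infty(\Sigma_\rho;\mathcal A)$
for the bounded analytic functions $\Sigma_\rho\to\mathcal A$. (Strong and
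norm analyticity are equivalent.) The subspace
$H_0^\infty(\Sigma_\rho;\mathcal A)$ consists of those which are
$O(\min(|z|,|z|^{-1})^\epsilon)$ for some $\epsilon>0$. We omit $\mathcal A$
for scalar functions.

For $G\in H_0^\infty(\Sigma_\rho;\mathcal A)$ and $\omega(A)<\nu<\rho$ set
\begin{equation}\label{cauchy}
G(A)=\frac1{2\pi i}\int_{\Gamma_\nu}G(\zeta)R(\zeta,A)\,d\zeta .
\end{equation}
The integral converges in norm and is independent of $\nu$ by Cauchy's
theorem. We have $G(A)\in\mathcal A$, and for scalar $f$ the operator $f(A)$
commutes with all of $\mathcal A$.

\begin{Lem}\label{rules}
Let $\omega(A)<\sigma<\pi$ and $f\in H_0^\infty(\Sigma_\sigma)$.
\begin{enumerate}
\item If $|\arg\zeta|>\sigma$ and $g(z)=f(z)/(\zeta-z)$, then
$R(\zeta,A)f(A)=g(A)$.
\item If $G\in H_0^\infty(\Sigma_\sigma;\mathcal A)$, then
$G(A)f(A)=(fG)(A)$.
\end{enumerate}
\end{Lem}

\begin{proof}
Fix $\omega(A)<\tau<\nu<\sigma$. For (1), multiply the identity
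\[
R(\zeta,A)R(z,A)=(\zeta-z)^{-1}\bigl(R(z,A)-R(\zeta,A)\bigr)
\]
by $f(z)$, integrate over $\Gamma_\tau$, and use $\int_{\Gamma_\tau}g\,dz=0$.
By (1), applied on a sector of angle between $\tau$ and $\nu$,
\[
G(A)f(A)=\frac1{(2\pi i)^2}\int_{\Gamma_\nu}\int_{\Gamma_\tau}
\frac{G(\zeta)}{\zeta-z}f(z)R(z,A)\,dz\,d\zeta .
\]
This converges absolutely by \eqref{angle}. Integrating first in $\zeta$
gives (2).
\end{proof}

For integers $N\ge1$ let
\[
\varphi_N(z)=(1+2^{-N}z)^{-1}-(1+2^Nz)^{-1}.
\]
On every sector these functions are uniformly bounded and tend pointwise to
$1$, and each of them is $O(\min(|z|,|z|^{-1}))$. The residue theorem gives
$\varphi_N(A)=(1+2^{-N}A)^{-1}-(1+2^NA)^{-1}$. The operators $(1+tA)^{-1}$,
$t>0$, are uniformly bounded. They tend to $I$ on the domain of $A$ as
$t\to0$, and to $0$ on the range of $A$ as $t\to\infty$. Hence
$\varphi_N(A)\to I$ strongly.

Given $F\in H^\infty(\Sigma_\rho;\mathcal A)$, we write
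$F\in\mathcal H(A;\mathcal A)$ if
\[
F(A)x=\lim_{N\to\infty}(\varphi_NF)(A)x
\]
exists for every $x\in X$. In that case $F(A)$ is a bounded operator. By
Lemma \ref{rules}(2) this extends \eqref{cauchy}.

\begin{Lem}\label{limit}
If $\sup_N\|(\varphi_NF)(A)\|\le C$, then $F\in\mathcal H(A;\mathcal A)$ and
$\|F(A)\|\le C$.
\end{Lem}

\begin{proof}
By Lemma \ref{rules}(2),
$(\varphi_NF)(A)\varphi_m(A)y=(\varphi_mF)(A)\varphi_N(A)y$, which converges
as $N\to\infty$. The vectors $\varphi_m(A)y$, with $m\ge1$ and $y\in X$, are
dense in $X$.
\end{proof}

We say that $A$ has an {\it $H^\infty(\Sigma_\sigma)$-calculus with constant
$M$} if $\sigma>\omega(A)$ and
\begin{equation}\label{hinfty}
\|f(A)\|\le M\sup_{\Sigma_\sigma}|f|,\qquad f\in H_0^\infty(\Sigma_\sigma).
\end{equation}
By Lemma \ref{limit} and the closed graph theorem, such an $M$ exists exactly
when $H^\infty(\Sigma_\sigma)\subset\mathcal H(A;\mathcal A)$.

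\medskip
{\it Remark.} In \cite{KW} the calculus is obtained from rational functions by
taking repeated limits, bounded and pointwise for the functions and strong for
the operators. The operator $F(A)$ above is also $F(A)$ in that sense. Indeed,
the Riemann sums for Cauchy's formula for $\varphi_NF$ on $\Gamma_\nu$ are
rational functions with coefficients in $\mathcal A$. They converge boundedly
to $\varphi_NF$ on smaller sectors, and their values at $A$ converge to
$(\varphi_NF)(A)$. One then lets $N\to\infty$.

\section{U-boundedness and R-boundedness}\label{bounded}

A set $\mathcal F\subset\mathcal L(X)$ is {\it U-bounded} with constant $K$
\cite{KW} if
\begin{equation}\label{ubound}
\sum_k|\langle T_kx_k,x_k^*\rangle|\le
K\max_{\epsilon_k=\pm1}\Bigl\|\sum_k\epsilon_kx_k\Bigr\|\,
\max_{\epsilon_k=\pm1}\Bigl\|\sum_k\epsilon_kx_k^*\Bigr\|
\end{equation}
for all finite families $T_k\in\mathcal F$, $x_k\in X$, $x_k^*\in X^*$. This
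is the only notion needed for the main theorem.

Now regard the $\epsilon_k$ as independent random signs and write
$\|\cdot\|_2$ for the norm of $L_2(X)$. The set $\mathcal F$ is
{\it R-bounded} with constant $K$ if always
$\|\sum\epsilon_kT_kx_k\|_2\le K\|\sum\epsilon_kx_k\|_2$. By convexity,
multiplying the $x_k$ by complex numbers of modulus at most $1$ increases
$\|\sum\epsilon_kx_k\|_2$ by a factor of at most $2$. So an R-bounded set
remains R-bounded when its members are multiplied by bounded scalars. It is
also U-bounded, with constant $2K$, because for suitable $|a_k|=1$
\[
\sum_k|\langle T_kx_k,x_k^*\rangle|
=\mathbb E\Bigl\langle\sum_k\epsilon_kT_ka_kx_k,\sum_k\epsilon_kx_k^*\Bigr\rangle .
\]

Finally, $X$ has {\it property $(\alpha)$} if there is a constant $C_X$ such
that
\[
\Bigl\|\sum_{j,k}a_{jk}\epsilon_j\eta_kx_{jk}\Bigr\|_2\le
C_X\max_{j,k}|a_{jk}|\,\Bigl\|\sum_{j,k}\epsilon_j\eta_kx_{jk}\Bigr\|_2
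\]
for all finite arrays, where $(\eta_k)$ is an independent copy of
$(\epsilon_j)$.

\section{A telescoping sum and the operator-valued calculus}\label{main}

We first put \eqref{hinfty} and \eqref{ubound} together.

\begin{Lem}\label{unc}
Let $A$ have an $H^\infty(\Sigma_\sigma)$-calculus with constant $M$, and let
$\mathcal F$ be U-bounded with constant $K$. For finite families
$g_k,h_k\in H_0^\infty(\Sigma_\sigma)$, $T_k\in\mathcal F$ and $|a_k|\le1$,
\[
\Bigl\|\sum_ka_kg_k(A)T_kh_k(A)\Bigr\|\le KM^2
\Bigl(\sup_{\Sigma_\sigma}\sum_k|g_k|\Bigr)
\Bigl(\sup_{\Sigma_\sigma}\sum_k|h_k|\Bigr).
\]
\end{Lem}

\begin{proof}
Apply \eqref{ubound} to $x_k=h_k(A)x$ and $x_k^*=g_k(A)^*x^*$, and then
\eqref{hinfty} to $\sum\epsilon_kh_k$ and $\sum\epsilon_kg_k$.
\end{proof}

Using principal branches on $\mathbb C\setminus(-\infty,0]$, define
\[
u(z)=\frac{z^{1/3}}{(1+z)^{1/3}(1+2z)^{1/3}},\qquad u_k(z)=u(2^{-k}z).
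\]
Then $u_k(z)^3=(1+2^{-k}z)^{-1}-(1+2^{-(k-1)}z)^{-1}$, and so
\begin{equation}\label{telescope}
\varphi_N=\sum_{-N<k\le N}u_k^3 .
\end{equation}
By \eqref{angle} we have $|u(z)|\le c\min(|z|,|z|^{-1})^{1/3}$ on
$\Sigma_\rho$, where $c^3=\cos^{-2}(\rho/2)$. Since $2/(1-2^{-1/3})<10$, it
follows that for $\nu<\rho$
\begin{equation}\label{size}
\sup_{\Sigma_\rho}\sum_{k\in\mathbb Z}|u_k|\le10c,\qquad
\int_{\Gamma_\nu}|u(\lambda)|\frac{|d\lambda|}{|\lambda|}\le12c .
\end{equation}

\begin{Prop}\label{identity}
If $\omega(A)<\nu<\rho<\pi$ and $F\in H^\infty(\Sigma_\rho;\mathcal A)$, then
\begin{equation}\label{key}
(\varphi_NF)(A)=\frac1{2\pi i}\int_{\Gamma_\nu}u(\lambda)S_N(\lambda)
\frac{d\lambda}{\lambda},
\end{equation}
where
\[
S_N(\lambda)=\sum_{-N<k\le N}u_k(A)\,F(2^k\lambda)\,
2^k\lambda R(2^k\lambda,A)\,u_k(A).
\]
\end{Prop}

\begin{proof}
By \eqref{telescope} and Lemma \ref{rules}(2), $(\varphi_NF)(A)$ is the sum of
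the operators $u_k(A)(u_kF)(A)u_k(A)$. Write $(u_kF)(A)$ as in \eqref{cauchy}
and substitute $\zeta=2^k\lambda$.
\end{proof}

\begin{Thm}[Kalton--Weis]\label{multiplier}
Let $A$ have an $H^\infty(\Sigma_\sigma)$-calculus with constant $M$, and let
$\sigma<\rho<\pi$. If the range of $F\in H^\infty(\Sigma_\rho;\mathcal A)$ is
U-bounded with constant $K$, then $F\in\mathcal H(A;\mathcal A)$ and
\[
\|F(A)\|\le\frac{200\,KM^2}{\cos^2(\rho/2)\,\sin((\rho-\sigma)/2)} .
\]
\end{Thm}

\begin{proof}
Let $\sigma<\nu<\rho$ and $\delta=\sin((\nu-\sigma)/2)$. Fix
$\lambda\in\Gamma_\nu$ and put
\[
v_k(z)=\frac{2^k\lambda}{2^k\lambda-z}\,u_k(z).
\]
Then $|v_k|\le\delta^{-1}|u_k|$ on $\Sigma_\sigma$ by \eqref{angle}, and
$S_N(\lambda)=\sum_ku_k(A)F(2^k\lambda)v_k(A)$ by Lemma \ref{rules}(1). Lemma
\ref{unc} and \eqref{size} give $\|S_N(\lambda)\|\le100c^2KM^2/\delta$. Hence,
by \eqref{key} and \eqref{size},
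\[
\|(\varphi_NF)(A)\|\le\frac{12c}{2\pi}\cdot\frac{100c^2KM^2}{\delta}
\le\frac{200c^3KM^2}{\delta}
\]
for every $N$. Apply Lemma \ref{limit} and let $\nu\uparrow\rho$.
\end{proof}

\section{The angle of the calculus and property $(\alpha)$}\label{further}

Call $A$ {\it $H^\infty$-sectorial} if it has an
$H^\infty(\Sigma_\sigma)$-calculus for some $\sigma$, and let $\omega_H(A)$ be
the infimum of these $\sigma$. Call $A$ {\it U-sectorial} if
$\{\zeta R(\zeta,A):|\arg\zeta|\ge\tau\}$ is U-bounded for some
$\tau\in(\omega(A),\pi)$, and let $\omega_U(A)$ be the infimum of these
$\tau$. {\it R-sectoriality} and $\omega_R(A)$ are defined in the same way. An
R-sectorial operator is U-sectorial, with $\omega_U(A)\le\omega_R(A)$.

In the last proof the resolvent was absorbed into $u_k$. If it is taken as the
U-bounded factor instead, we obtain \cite[Proposition 5.1]{KW}. This is the
argument of \cite[Section 3]{AL}, with \eqref{telescope} in place of the
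decomposition used there.

\begin{Prop}
If $A$ is $H^\infty$-sectorial and U-sectorial, then
$\omega_H(A)\le\omega_U(A)$.
\end{Prop}

\begin{proof}
Let $\omega_U(A)<\nu<\rho<\pi$, and let $f\in H_0^\infty(\Sigma_\rho)$ satisfy
$|f|\le1$. In \eqref{key} take $F=f$, and apply Lemma \ref{unc} with
$g_k=h_k=u_k$, $a_k=f(2^k\lambda)$ and $T_k=2^k\lambda R(2^k\lambda,A)$. Since
\eqref{size} is available on every sector, this bounds $(\varphi_Nf)(A)$
independently of $f$ and $N$. Let $N\to\infty$.
\end{proof}

The next statement is \cite[Corollary 5.4]{KW}. It follows from Theorem
\ref{multiplier} by the familiar device of passing to diagonal operators.

\begin{Cor}\label{alpha}
Let $X$ have property $(\alpha)$, let $A$ be $H^\infty$-sectorial, and let
$\omega_H(A)<\rho<\pi$. If $\mathcal F\subset\mathcal A$ is R-bounded, then so
is
\[
\{F(A):F\in H^\infty(\Sigma_\rho;\mathcal A),\ F(\Sigma_\rho)\subset\mathcal F\}.
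\]
\end{Cor}

\begin{proof}
Take $n$ such functions $F_1,\dots,F_n$. Let $Y$ be $X^n$ with the norm
$\|\sum\epsilon_jx_j\|_2$, and put $\tilde A=\operatorname{diag}(A,\dots,A)$
and $\tilde F=\operatorname{diag}(F_1,\dots,F_n)$. For
$\omega_H(A)<\sigma<\rho$, the operator $\tilde A$ has an
$H^\infty(\Sigma_\sigma)$-calculus on $Y$ with the same constant as $A$.

Let $(\theta_{jk})$ be a further independent array of random signs. Applying
property $(\alpha)$ in both directions with $a_{jk}=\theta_{jk}$ and averaging,
we see that $\|\sum\epsilon_j\eta_kx_{jk}\|_2$ and
$\|\sum\theta_{jk}x_{jk}\|_2$ agree up to a factor $C_X$. Hence the range of
$\tilde F$ is R-bounded on $Y$, with constant at most $C_X^2$ times that of
$\mathcal F$. Theorem \ref{multiplier} now bounds
$\tilde F(\tilde A)=\operatorname{diag}(F_1(A),\dots,F_n(A))$ on $Y$,
independently of $n$ and of the $F_j$. This is the assertion.
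\end{proof}

\section{Sums of commuting sectorial operators}\label{sums}

We finish with \cite[Theorem 6.3]{KW}, a counterpart of the Dore--Venni
theorem \cite{DV}. The sum $A+B$ is always taken on the domain
$\mathcal D=\mathcal D(A)\cap\mathcal D(B)$.

\begin{Thm}\label{sumthm}
Let $A$ be $H^\infty$-sectorial and $B$ U-sectorial, with commuting
resolvents, and assume $\omega_H(A)+\omega_U(B)<\pi$. Then $A+B$ is closed,
\begin{equation}\label{sum}
\|Ax\|+\|Bx\|\le C\|(A+B)x\|,\qquad x\in\mathcal D,
\end{equation}
and $A+B$ is invertible if $A$ or $B$ is. If moreover $X$ has property
$(\alpha)$ and $B$ is R-sectorial with $\omega_H(A)+\omega_R(B)<\pi$, then
$A+B$ is R-sectorial and
\[
\omega_R(A+B)\le\max(\omega_H(A),\omega_R(B)).
\]
\end{Thm}

{\it Remark.} In the arXiv version of \cite{KW} the last bound is printed with
$\omega(A)$ and $\omega(B)$. The proof there works with angles above
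$\omega_H(A)$ and $\omega_R(B)$ and yields the bound stated here.

\begin{proof}
Choose $\rho>\omega_H(A)$ and $\tau>\omega_U(B)$ with $\rho+\tau<\pi$. All
integrals below are over $\Gamma_\nu$, where $\omega(A)<\nu<\rho$. Let $\mu=0$
or $|\arg\mu|>\max(\rho,\tau)$. Since $\rho+\tau<\pi$, we have
$\Sigma_\rho+\Sigma_\tau\subset\Sigma_{\max(\rho,\tau)}$, so that
$\mu-\zeta\notin\Sigma_\tau\cup\{0\}$ for $\zeta\in\Sigma_\rho$. Thus
\[
G_\mu(\zeta)=R(\mu-\zeta,B)
\]
is an analytic $\mathcal A$-valued function on $\Sigma_\rho$. The function
$BG_\mu(\zeta)$ is bounded, and so is $\zeta G_\mu(\zeta)$ by \eqref{angle}.
Cauchy's theorem gives $\int\varphi_NG_\mu\,d\zeta=\int\varphi_N^2G_\mu\,d\zeta=0$.
From $\mu-A-B=(\mu-\zeta-B)+(\zeta-A)$ we get
\begin{equation}\label{resolvents}
G_\mu(\zeta)R(\zeta,A)(\mu-A-B)x=R(\zeta,A)x+G_\mu(\zeta)x,\qquad x\in\mathcal D.
\end{equation}
The same identity holds for all $x\in X$ when the factor $\mu-A-B$ is placed on
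the left.

The function $F(\zeta)=-\zeta G_0(\zeta)=\zeta(\zeta+B)^{-1}$ has U-bounded
range, so $F(A)$ is bounded by Theorem \ref{multiplier}. Multiplying
\eqref{resolvents} by $\zeta$, with $\mu=0$, gives
\[
F(\zeta)R(\zeta,A)(A+B)x=R(\zeta,A)Ax-G_0(\zeta)Bx .
\]
Integration against $\varphi_N$ yields $(\varphi_NF)(A)(A+B)x=\varphi_N(A)Ax$,
and therefore $F(A)(A+B)x=Ax$. This proves \eqref{sum}. It follows that $A+B$
is closed and injective.

Next we check that $\mu-A-B$ has dense range. For $y\in X$ let
$x=(\varphi_N^2G_\mu)(A)y$. The integrand in \eqref{cauchy} then takes values
in $\mathcal D$ and remains integrable when $A$ or $B$ is applied to it. As $A$
and $B$ are closed, $x\in\mathcal D$, and the left-hand version of
\eqref{resolvents} gives $(\mu-A-B)x=\varphi_N(A)^2y$. This tends to $y$ as
$N\to\infty$. If $A$ or $B$ is invertible, then the closed operator $A+B$ is
also bounded below by \eqref{sum}, and hence is invertible.

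For the last assertion take $\tau>\omega_R(B)$ and fix
$\max(\rho,\tau)<\theta<\pi$. By \eqref{angle} the operators
\[
\mu G_\mu(\zeta)=\frac{\mu}{\mu-\zeta}\,(\mu-\zeta)R(\mu-\zeta,B),
\qquad|\arg\mu|\ge\theta,\ \zeta\in\Sigma_\rho,
\]
form an R-bounded set. By Corollary \ref{alpha},
$\{\mu G_\mu(A):|\arg\mu|\ge\theta\}$ is R-bounded. Integrating
\eqref{resolvents} against $\varphi_N$ and letting $N\to\infty$ gives
$G_\mu(A)(\mu-A-B)x=x$ on $\mathcal D$. Thus $\mu-A-B$ is bounded below. Since
it is closed and has dense range, it is invertible, and
$R(\mu,A+B)=G_\mu(A)$. Finally $\mathcal D$ is dense, because
$(1+tA)^{-1}(1+tB)^{-1}\to I$ strongly as $t\to0$. So $A+B$ is R-sectorial with
$\omega_R(A+B)\le\theta$, and $\theta$ can be taken arbitrarily close to
$\max(\omega_H(A),\omega_R(B))$.
\end{proof}

\end{document}
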